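# Quark contribution to the gluon Regge trajectory at four loops: the complete $n_f^2$ terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gluon Regge trajectory of massless QCD is expressed through the Collins–Soper kernel at next-to-leading order in $1/n_f$, to all orders in $\alpha_s n_f$. The relation follows from $s$-channel unitarity for two light-like Wilson lines and needs only one-loop quark vertices. Its expansion gives the $n_f^2$ terms of the four-loop trajectory in closed form. The two-loop trajectory and all $n_f$-dependent terms at three loops are reproduced.

## 1 Introduction

At high energy and fixed momentum transfer, QCD amplitudes are dominated by the exchange of reggeized gluons [1]. Their trajectory $\omega$ is the virtual part of the BFKL kernel, and each new order in the resummation of energy logarithms requires it at one more loop. Lipatov's effective action [2] describes this regime by coupling the reggeized gluons to light-like Wilson lines.

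The two-loop trajectory was found by Fadin, Fiore and Kotsky [3]. Chachamis, Hentschinski, Madrigal Martínez and Sabio Vera rederived its quark part from the effective action [4], and later its gluon part [5]. The three-loop trajectory has since been extracted from scattering amplitudes [6]. Beyond three loops, the only finite terms known in QCD are, to our knowledge, those with the highest power of the number of flavors, $\alpha_s^Ln_f^{L-1}$ [7].

In this work we obtain the next power. We extract the trajectory from the phase of the amplitude, as in [3, 7, 8], and compare it with the Collins–Soper kernel, which is known to four loops [9]. Simonelli [10] observed that the difference of the two is simple through three loops and proposed using it to determine $\omega$. We derive an integral formula for this difference that covers all terms $\alpha_s^Ln_f^{L-2}$, and we evaluate it at four loops.

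Section 2 introduces the large-$n_f$ vertices. Section 3 contains the unitarity relation, its evaluation and the four-loop result. Section 4 concludes, and two appendices give the integrals.

## 2 The high energy effective action at large $n_f$

We take $n_f$ massless flavors, $T_F=1/2$ and $a=\alpha_s/4\pi$. The letters $k,l,q$ denote Euclidean transverse vectors. We write $L_p=\ln p^2$ and $\int_l=\int d^2l/\pi$, and $*$ is the convolution with this measure.

After the quarks are integrated out, each gluon propagator is of order $1/n_f$ at fixed $an_f$, and each gluon vertex is of order $n_f$. The dressed propagator is $G_p=G(p^2)=\lambda(p^2)/p^2$, with inverse $\eta_p$. At leading order
$$\frac1\lambda=\frac1{C_Aa}+\bar\beta\Big(\ln\frac{p^2}{\mu^2}-\frac53\Big),\qquad \bar\beta=-\frac{2n_f}{3C_A}.\tag{1}$$

The sources are two infinite light-like Wilson lines. We impose $|k^+|<P^+$ on every gluon attached to the first line and $|k^-|<P^-$ on every gluon attached to the second, and set $Y=\ln P^+P^-$.

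Let two exchanged gluons $l,l'$ fuse into a gluon with $k=l+l'$ and $k^+k^-=-s$, and put $\kappa^2=s+k^2$. The emission current is the dressed three-gluon vertex plus Lipatov's two induced vertices. It is conserved, so it has three components:
$$e=\gamma+\frac{\eta_l+\eta_{l'}}s,\qquad r=\frac{s\,k\cdot\Gamma+k^2(\eta_{l'}-\eta_l)}{\kappa^2},\qquad \chi=\Gamma\cdot\hat e .\tag{2}$$
These multiply, respectively, $J=(k^+n^--k^-n^+)/2$, the vector $k_\perp/k^2-k_\parallel/s$, and the transverse unit vector $\hat e\perp k$. Here $\gamma J+\Gamma$, with $\Gamma$ transverse, is the three-gluon vertex modulo $k^\mu$.

In four dimensions the quark triangle is a conformal correlator of three currents. It has two structures, those generated by the $F^2$ and $F^3$ vertices in AdS$_5$ [11]. Define
$$f_p=|p|wK_1(|p|w),\qquad \dot f=\partial_wf,\qquad V=l'-l,\qquad \mathcal E=2(\dot f_l\dot f_{l'}-l\cdot l'f_lf_{l'}),$$
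and let $V_T$ be the part of $V$ orthogonal to $k$. Then $\gamma=\Lambda+\bar\beta\xi\gamma_F$ and $\Gamma=\Lambda V+\bar\beta\xi\Gamma_F$, where
$$\begin{aligned}\Lambda&=\frac{\eta_\kappa-\eta_k}s-2\bar\beta\int_0^\infty\frac{dw}w(f_lf_{l'}-f_k)f_\kappa,\qquad \gamma_F=\int_0^\infty dw\,w\,\mathcal Ef_\kappa,\\ \Gamma_F&=\int_0^\infty dw\,w\big[k^2V_Tf_lf_{l'}f_\kappa+2(l'\dot f_lf_{l'}-l\,f_l\dot f_{l'})\dot f_\kappa\big].\end{aligned}\tag{3}$$
The Ward identity normalizes $\Lambda$. Appendix A shows that $\xi=1/4$.

A tilde refers to the conjugate amplitude, with $\tilde l=l-q$ and $\tilde l'=l'+q$. In the gluon channel, the graphs with an $s$-channel cut sum to
$$\mathcal F(s)=G(\kappa^2)\Big[s\,e\tilde e-\frac{\kappa^2}{sk^2}r\tilde r-\chi\tilde\chi\Big]+\Gamma_4,\tag{4}$$
where $\Gamma_4$ is the quark box with ordering $(l,\tilde l,\tilde l',l')$. This function has the representation
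$$\mathcal F=\text{const}+\frac As-\int\frac{d\sigma\,\varrho(\sigma)}{\sigma+s},\qquad A=2G_k(\eta_l\eta_{\tilde l'}+\eta_{l'}\eta_{\tilde l}).\tag{5}$$
The density $\varrho$ describes production of a gluon or a quark pair with $k^+k^-=\sigma$. By gauge invariance it vanishes when any of the four exchanged momenta does.

Appendix A shows that $\mathcal F-\text{const}\to2\eta_q/s$ at large $s$. Therefore
$$\rho\equiv\int d\sigma\,\varrho=A-2\eta_q,\qquad \int d\sigma\,\varrho\ln\sigma=\mathrm{FP}\!\int_0^\infty ds\,\mathcal F.\tag{6}$$
The first expression has the form of Braun's bootstrap kernel [12]. The finite part FP is the coefficient of $\delta^0$ in the analytically continued integral with weight $s^\delta$. We write $\mathrm{FP}_k$ when the weight is $(s/k^2)^\delta$.

## 3 The trajectory at next-to-leading order in $1/n_f$

We rely on the standard factorization properties of Wilson lines [8, 13]:

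* (i) The signature-odd amplitude is $C(q)\,e^{\omega(q)(Y-i\pi/2)}$ with $C$ real, plus multi-Reggeon cuts.
* (ii) The logarithm of the two-cusp Wilson loop that defines the Collins–Soper kernel is linear in $Y$. Crossing a half-line from incoming to outgoing continues $Y\to Y-i\pi$.

At relative order $1/n_f^2$ the three-Reggeon cut is real and independent of $Y$. The terms computed here therefore do not depend on how the pole is separated from the cut.

### 3.1 Unitarity and subtraction of the Collins–Soper kernel

The imaginary part of the amplitude is the sum of an elastic and an inelastic cut. A produced state with given $\sigma$ has the rapidity range $Y-\ln\sigma$ available. Write $\int\!\!\int$ for $\int_l\int_{l'}G_lG_{l'}G_{\tilde l}G_{\tilde l'}$. To the required order, unitarity reads
$$\omega\,Ce^{\omega Y}=-(Ce^{\omega Y})*(Ce^{\omega Y})-\frac12\int\!\!\!\int\Big(\rho\,Y-\mathrm{FP}\!\int ds\,\mathcal F\Big).\tag{7}$$
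At leading order $\omega=-\eta\,G*G$. With one quark bubble in dimensional regularization this is the result of [4], and with any number of bubbles it is that of [7]. The terms linear in $Y$ then cancel identically by Eq. (6). The $Y$-independent terms give the next order, once $C$ is known.

We now define $G$ beyond leading order through the adjoint Collins–Soper kernel at transverse distance $b$:
$$\mathcal D(b)=2\phi(b),\qquad \phi(b)=\int_le^{il\cdot b}G_l.\tag{8}$$
Up to its overall Casimir factor, the logarithm of the two-cusp loop is $\mathcal DY+\text{const}$. To find $\delta C=C-G$ we compare the two Wilson-line configurations in Feynman gauge, with the same cutoffs. Self-energies contribute equally to both, which leaves two classes of graphs.

*Ladders.* Let $\phi_s$ be the transform (8) of $G(s+l^2)$, and define
$$\phi^L=\mathrm{FP}\!\int\frac{ds}s\,\phi_s,\qquad \Xi=\mathrm{FP}\!\int\frac{ds}s\,\phi_s^2.$$
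Rotating the $k^+k^-$ contour to the negative axis gives $-\phi^2Y+\Xi$ for the crossed box between infinite lines.

For the two-cusp loop, let $t^\pm$ be the logarithms of the distances of a gluon's endpoints from the cusps. One gluon exchanged across the distance $b$ gives $\int dt^+dt^-p(t^++t^-)=\phi Y-\phi^L$. Here $p$ is the radial density of the longitudinal Fourier transform of $\phi_s$.

Two such gluons always cross if they join different pairs of lines. On the same pair they cross if $t_1^\pm<t_2^\pm$. Up to a constant, these graphs give
$$-(\phi Y-\phi^L)^2-Y\!\int dt\,dt'\,|t-t'|\,p(t)p(t').$$
The angular average of the two-dimensional logarithmic potential is $\max(t,t')$, so $\Xi=\phi\phi^L-\frac12\int|t-t'|\,p\,p$. The term linear in $Y$ is thus $2\Xi Y$, and the ladders cancel in $\delta C$. Ladders with a gluon at zero transverse distance are scaleless. They complete the quadratic term to $-[\phi(0)-\phi(b)]^2Y^2$.

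*Three-gluon graphs.* Consider those with two attachments along one direction and one along the other. By (ii), their $Y$-derivative is obtained by completing the singly attached half-line to a full line. The other two gluons then carry opposite plus momenta $\pm k^+$.

The contribution at $k^+=0$ is local along the lines. It gives the vertex correction contained in $C$ and cancels in $\delta C$.

For $k^+\ne0$, the Feynman singularities in each minus momentum lie in a single half-plane. This fixes the order of the two attachments, and one minus integral closes on its eikonal pole. What remains is the fusion vertex of Section 2, integrated over $k^\pm$. Adding the mirror graphs contracts it with the eikonal current, which selects $\gamma$. The result is a multiple of
$$G_lG_{l'}\Big(\frac{Y^2}2+Y\mathcal N\Big),\qquad \mathcal N(l,l')=\mathrm{FP}\!\int ds\,G(\kappa^2)\,\gamma ,$$
where the $Y^2$ term comes from $G(\kappa^2)\gamma\to1/s$.

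The gluon attached to the distant cusp can be $l$, $l'$ or $k$. The corresponding $Y^2$ terms are proportional to $\phi(0)\phi(b)$, $\phi(0)\phi(b)$ and $\phi(b)^2$. They must cancel the $Y^2$ term of the ladders, which fixes their coefficients to be $-2,-2,2$. Hence
$$\delta C(p)=\int_lG_l\big[2G_p\,\mathcal N(l,p)-G_{p-l}\,\mathcal N(l,p-l)\big].\tag{9}$$

Inserting $C=G+\delta C$ in Eq. (7) gives
$$\boxed{\ \omega=-\eta\,G*G+\omega_1,\qquad G\,\omega_1=\delta C\,\eta\,G*G-2\,G*\delta C+\frac12\int\!\!\!\int\mathrm{FP}\!\int ds\,\mathcal F.\ }\tag{10}$$
This determines the terms $\alpha_s^Ln_f^{L-2}$ at every loop order from those of $\mathcal D$.

The soft singularities of $\omega_1$ cancel between integrands that coincide after relabeling the momenta. The only ultraviolet divergence is that of a scaleless integral in Eq. (9). We may therefore evaluate $\omega_1$ in four dimensions. We write $G$ as a superposition of powers $(p^2)^{u-1}$, which regulates the separate terms. A factor $u$ then stands for a derivative $\partial/\partial L$ acting on that $\lambda$, denoted by a prime.

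### 3.2 Results of the calculation

Define
$$H_0=\eta_l+\eta_{l'}-\eta_k,\qquad H=s\gamma-\eta_\kappa+\eta_k,$$
so that $se=\eta_\kappa+H_0+H$. The function $H$ is linear in $\bar\beta$ and vanishes at $s=0$. Define also
$$N=\int\frac{ds}s\,G(\kappa^2)H,\qquad \theta(k)=\eta_k\,\mathrm{FP}_k\!\int\frac{ds}s\,G(\kappa^2)=-\zeta_2\bar\beta\lambda+O(\bar\beta^2).$$
Then $\mathcal N=-L_k-\theta+N$, and
$$\mathrm{FP}\!\int ds\,\mathcal F=\rho L_k+\theta\,G_kH_0\tilde H_0+(N\tilde H_0+H_0\tilde N)+\int\frac{ds}s\,G(\kappa^2)H\tilde H+\bar\beta R+\dots\tag{11}$$
The one-loop remainder $R$ is given in Eq. (A.6).

Four loops requires $\omega_1$ through order $\bar\beta^2$. The omitted terms of that order come from $r\tilde r$ and $\chi\tilde\chi$. They are scale invariant, convergent and odd under $l\leftrightarrow l'$, so they integrate to zero by the rule in Appendix B.2.

We combine each of the five terms in Eq. (11) with the matching part of $\delta C$, if there is one. Appendix B gives, in the same order,
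$$\begin{aligned}
\omega_L&=12\zeta_3\lambda^2+252\,\zeta_5\,\bar\beta^2\lambda^4,\\
\omega_\theta&=-24\,\zeta_2\zeta_3\,\bar\beta^2\lambda^4,\\
\omega_N&=(24\zeta_4+4)\,\bar\beta\lambda^3+(4\zeta_5-8\zeta_2\zeta_3-8\zeta_3+8)\,\bar\beta^2\lambda^4,\\
\omega_H&=\big(4\zeta_5+8\zeta_2\zeta_3+\tfrac92\zeta_2-\tfrac14\big)\,\bar\beta^2\lambda^4,\\
\omega_R&=-(24\zeta_4+4)\,\bar\beta\lambda^3+(80\zeta_5+24\zeta_2\zeta_3+24\zeta_3-8)\,\bar\beta^2\lambda^4,
\end{aligned}\tag{12}$$
with $\lambda=\lambda(q^2)$. Their sum is
$$\omega_1=12\zeta_3\lambda^2+\Big(340\zeta_5+16\zeta_3+\frac92\zeta_2-\frac14\Big)\bar\beta^2\lambda^4+O(\lambda^5).\tag{13}$$

### 3.3 The quark contribution to the four-loop trajectory

Consider the infrared finite combination $\Delta=\omega(q)+\mathcal D(b)$ at $b=2e^{-\gamma_E}/|q|$. Equation (B.1) and the Fourier transform of a power give
$$q^2\,G*G=2\lambda\!\int^{L_q}\!\lambda\,dL+2\zeta_3(\lambda^2)''+\dots,\qquad \phi=\int^{L_q}\!\lambda\,dL-\tfrac23\zeta_3\lambda''+\dots$$
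The omitted terms have four derivatives and enter $\Delta$ at five loops. Thus
$$\Delta=-2\zeta_3\frac{(\lambda^2)''}\lambda-\frac43\zeta_3\lambda''+\omega_1+O(a^5).\tag{14}$$

In $\omega_1$ we may use Eq. (1). The first two terms need $\lambda$ to two loops. The renormalization group equation of $\mathcal D$ identifies it, to that order, with the cusp anomalous dimension. At $\mu^2=q^2$,
$$\lambda=C_Aa\Big\{1+a\Big[\Big(\frac{67}9-2\zeta_2\Big)C_A-\frac{10}9n_f\Big]\Big\},\qquad \lambda'=-\frac{\beta_0}{C_A}\lambda^2-\frac{\beta_1}{C_A^2}\lambda^3,$$
with $\beta_0=\frac{11}3C_A-\frac23n_f$ and $\beta_1=\frac{34}3C_A^2-\frac{10}3C_An_f-2C_Fn_f$. These two terms then equal
$$-\frac{44}3\zeta_3\frac{\beta_0^2}{C_A^2}\lambda^3-\frac{104}3\zeta_3\frac{\beta_0\beta_1}{C_A^3}\lambda^4 .$$

Writing $\Delta=\sum_La^L\Delta^{(L)}$, we find
$$\Delta^{(2)}=12\zeta_3C_A^2,\qquad \Delta^{(3)}=\zeta_3\Big(\frac{1216}{27}C_A^2n_f-\frac{176}{27}C_An_f^2\Big)+O(n_f^0).\tag{15}$$
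Both agree with the values that follow from the known trajectories [3, 6], displayed in Eqs. (15) and (16) of [10]. Nothing was fitted to these values. The three-loop agreement requires the $\bar\beta\lambda^3$ terms in Eq. (12) to cancel, so it tests Eq. (9), the triangle and the box together.

At four loops,
$$\begin{aligned}\Delta^{(4)}={}&\frac{1760}{81}\zeta_3\,C_An_f^3-\frac{416}9\zeta_3\,C_AC_Fn_f^2\\&+C_A^2n_f^2\Big(\frac{1360}9\zeta_5+\frac{352}9\zeta_2\zeta_3-\frac{11072}{27}\zeta_3+2\zeta_2-\frac19\Big)+O(n_f).\end{aligned}\tag{16}$$

Since $\Delta$ is finite, the poles of $\omega$ in dimensional regularization are those of $-\mathcal D$, and are fixed by the cusp anomalous dimension. The $\overline{\rm MS}$ finite part of $\mathcal D$ is $\gamma_r^g/4$, where Eq. (9) of the first paper in [9] gives
$$\begin{aligned}\gamma_{r,4}^g={}&C_An_f^3\Big(\frac{160}9\zeta_3-\frac{16}9\zeta_4+\frac{10432}{2187}\Big)+C_AC_Fn_f^2\Big(32\zeta_5+\frac{160}3\zeta_4+\frac{6928}{27}\zeta_3-\frac{110059}{243}\Big)\\&+C_A^2n_f^2\Big(\frac{1472}9\zeta_5+\frac{224}9\zeta_2\zeta_3+\frac{160}9\zeta_4-\frac{22256}{81}\zeta_3+\frac{6752}{243}\zeta_2-\frac{898033}{2916}\Big)+O(n_f).\end{aligned}$$
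The finite part of the four-loop trajectory at $\mu^2=-t$ is $\hat\omega^{(4)}=\Delta^{(4)}-\gamma_{r,4}^g/4$, that is
$$\boxed{\begin{aligned}\hat\omega^{(4)}={}&C_An_f^3\Big(\frac49\zeta_4+\frac{1400}{81}\zeta_3-\frac{2608}{2187}\Big)\\&+C_AC_Fn_f^2\Big(-8\zeta_5-\frac{40}3\zeta_4-\frac{2980}{27}\zeta_3+\frac{110059}{972}\Big)\\&+C_A^2n_f^2\Big(\frac{992}9\zeta_5+\frac{296}9\zeta_2\zeta_3-\frac{40}9\zeta_4-\frac{27652}{81}\zeta_3-\frac{1202}{243}\zeta_2+\frac{896737}{11664}\Big)+O(n_f).\end{aligned}}\tag{17}$$
The first line belongs to the bubble-chain series of [7]. The second and third lines are new.

## 4 Conclusions

Equation (10) relates the gluon Regge trajectory to the Collins–Soper kernel for the two highest powers of $n_f$ at every loop order. It reproduces the known two- and three-loop terms of these orders and gives the complete $n_f^2$ part of the four-loop trajectory, Eq. (17).

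The derivation assumes the factorization properties (i) and (ii). We know of no independent four-loop calculation with which to compare the result. The four-loop terms linear in $n_f$ and independent of $n_f$ are not determined here. They require further orders in $1/n_f$, where the Regge cut must also be treated.

## Appendix A: Evaluation of the quark triangle and box

Put
$$x=L_l-L_k,\quad y=L_{l'}-L_k,\quad E=-2\,l\cdot l',\quad h=l'^2-l^2,\quad B=2\,(l\times l')/|k| .$$
In complex notation let $l=zk$. With $D$ the Bloch–Wigner dilogarithm, define
$$\begin{aligned}\Phi&=\int dw\,wK_0(|l|w)K_0(|l'|w)K_0(|k|w)=\frac{D(z)}{2k^2\,\mathrm{Im}\,z},\\ \nu&=-4\,l\cdot l'\,\Phi,\qquad n=\nu+\tfrac12xy,\qquad M=-2\int\frac{dw}w(f_lf_{l'}-f_k)f_k .\end{aligned}$$
A subscript 1 denotes the coefficient of $\bar\beta$, with $\eta_{1p}=p^2L_p$. "Swap" exchanges tilded and untilded momenta.

At fixed coupling, $\lambda\mathcal F$ equals $\mathcal F_0=1+(\rho_0+2q^2)/s-\rho_0/\kappa^2$, where $\rho_0=E\tilde E/k^2+B\tilde B$. The one-loop part of Eq. (4) without the box is
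$$\frac1{\kappa^2}\Big[\Big(\gamma_1+\frac{\eta_{1l}+\eta_{1l'}}s\Big)(s+\tilde l^2+\tilde l'^2)-\Gamma_1\cdot\tilde V-\frac{\eta_{1l'}-\eta_{1l}}s\,\tilde h\Big]+\text{swap}-\mathcal F_0\ln\kappa^2.\tag{A.1}$$

The $s$ integrals follow from
$$\int ds\,\frac{f_\kappa}{\kappa^2}=2K_0(|k|w),\qquad \int ds\,\frac{sf_\kappa}{\kappa^2}=\frac{4f_k}{w^2}.$$
At small $w$ the Mellin weight multiplies the second of these by $\Gamma(1+\delta)\Gamma(2+\delta)(k^2w^2/4)^{-\delta}$.

Integration by parts with Bessel's equation gives $\int\frac{dw}w(f_lf_{l'}-f_k)K_0(|k|w)=-n/4$. The integral with $f_k/w^2$ follows from $\partial f_k/\partial k^2=-w^2K_0/2$ and its symmetry in the three legs. For the $F^3$ terms one uses $\mathcal E=(w\partial_ww^{-1}\partial_w-k^2)f_lf_{l'}$. Under $\mathrm{FP}_k\int ds/\kappa^2$ the results are
$$\begin{aligned}\Lambda_1&\to n+\zeta_2,& s\Lambda_1&\to k^2-8(l\times l')^2\Phi+E\big(\tfrac12xy+\zeta_2\big),\\ \gamma_F&\to2M,& s\gamma_F&\to-2(E+l^2x+l'^2y),\\ \Gamma_F&\to2V_T-2Z\,k/k^2,& Z&\equiv hM-l'^2y+l^2x .\end{aligned}\tag{A.2}$$
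The $\eta_1$ terms in Eq. (A.1) give zero, and its last term gives $-k^2-\zeta_2(\rho_0+2q^2)$.

For the box, route $k^+$ through the quark propagator between $l$ and $\tilde l$, and $k^-$ through the opposite propagator. Each lies between two equal light-like Dirac matrices. It therefore depends on $(k^+,l)$, or on $(k^-,l')$, only through its denominator, and a transverse derivative can be traded for a longitudinal one. At fixed $q$,
$$\partial_{l^i}\partial_{l'^j}\Gamma_4=\partial_s\big(s\,\partial_sS^{ij}\big).$$
Here $S^{ij}$ is a dimensionless box integral. It is regular at $s=0$, and at large $s$ it is a constant plus a constant times $\delta^{ij}\ln s$.

Call an expression *additive* if it is a symmetric function of $(l,\tilde l)$ plus the same function of $(l',\tilde l')$. The relation above and the reflection symmetries of the box have two consequences. The $1/s$ terms of $\Gamma_4$ at large $s$ are additive, and $\mathrm{FP}\int ds\,\Gamma_4$ is additive up to a multiple of $k^2$. Both are then fixed by the limit $\tilde l'=0$, where $\varrho$ vanishes and $\mathcal F=\text{const}+2\eta_q/s$.

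At large $s$, Eq. (A.1) behaves as
$$\ln s+\big[k^2+2\xi(E+\tilde E)+2q^2\ln s\big]/s.\tag{A.3}$$
Its non-additive part is $(1-4\xi)k^2/s$. At $\tilde l'=0$ this is not symmetric in $l,\tilde l$, so the box cannot cancel it. Hence $\xi=1/4$, and $\mathcal F-\text{const}\to2\eta_q/s$ for all momenta. Terms of higher order in $\bar\beta$ fall faster than $1/s$.

Let $p_i$ run over the four exchanged momenta. Equation (A.3) implies that for the box
$$\mathrm{FP}_k-\mathrm{FP}=\bar\beta\Big[\Big(2q^2L_q-\tfrac12\sum p_i^2\Big)L_k-q^2L_k^2\Big].$$
Requiring the total finite part to vanish at $\tilde l'=0$ now gives
$$\begin{aligned}\bar\beta^{-1}\,\mathrm{FP}_k\!\int ds\,\Gamma_4={}&2q^2(n_t+n_t'-\zeta_2)-q^2(L_k-L_q)^2-l\cdot\tilde l\,M_t-l'\cdot\tilde l'M_t'\\&+\sum p_i^2\Big(L_{p_i}-\frac{L_k+L_q-1}2\Big)-2k^2.\end{aligned}\tag{A.4}$$
The subscript $t$ means the arguments $(l,-\tilde l)$, or $(l',-\tilde l')$ when primed.

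At lowest order,
$$N=\bar\beta\lambda\,\big(n+\tfrac12M\big).\tag{A.5}$$
We add Eq. (A.4) to the integral of Eq. (A.1), use $2q^2=E+\tilde E+k^2-V\cdot\tilde V$, and remove the $\theta$ and $N$ terms of Eq. (11). This leaves
$$\begin{aligned}R={}&R_0+\Big\{-\tfrac12xy\tilde E+k^2\nu-8(l\times l')^2\Phi-\nu\Big(\frac{h\tilde h}{k^2}+B\tilde B\Big)+\frac{k^2M}2+\frac{Z\tilde h}{2k^2}+\text{swap}\Big\}\\&+2q^2(\nu_t+\nu_t')-l\cdot\tilde l\,M_t-l'\cdot\tilde l'M_t'+\frac12\sum p_i^2\ln\frac{p_i^2}{q^2}-(1+\zeta_2)B\tilde B,\\ R_0={}&q^2\ln\frac{l^2\tilde l'^2}{k^2q^2}\,\ln\frac{l'^2\tilde l^2}{k^2q^2}.\end{aligned}\tag{A.6}$$

## Appendix B: Evaluation of the transverse integrals

Write $\langle F\rangle=\int_lF/(l^2l'^2)$ at $k^2=1$. Then
$$I(u,v)\equiv\langle e^{ux+vy}\rangle=\frac{\Gamma(u)\Gamma(v)\Gamma(1-u-v)}{\Gamma(1-u)\Gamma(1-v)\Gamma(u+v)}=\frac1u+\frac1v+2\zeta_3I_3+2\zeta_5I_5+\dots,\tag{B.1}$$
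with $I_3=(u+v)^2$ and $I_5=(u+v)^2(u^2+uv+v^2)$. In particular,
$$\langle xy\rangle=4\zeta_3,\qquad \langle x^2y\rangle=0,\qquad \langle x^3y\rangle=36\zeta_5,\qquad \langle x^2y^2\rangle=32\zeta_5.$$

### B.1 The terms $\omega_L$ and $\omega_\theta$

Give $l,l',\tilde l,\tilde l'$ the indices $u_1,\dots,u_4$. Set $u_{ij}=u_i+u_j$, $U=\sum u_i$ and $I_{ij}=I(u_i,u_j)$. We need
$$W(\delta)=\int_l\int_{l'}(k^2)^\delta\prod_i(p_i^2)^{u_i-1}\qquad(q^2=1).$$
Near the origin its only poles come from one soft line or from a soft pair $(l,l')$, $(\tilde l,\tilde l')$. The rational part is
$$\frac1{u_1u_4}+\frac1{u_2u_3}+\frac{u_{12}}{u_1u_2(\delta+u_{12})}+\frac{u_{34}}{u_3u_4(\delta+u_{34})},$$
and the coefficient of $2\zeta_m$ is
$$\frac{I_m(u_1,u_3+\delta)}{u_4}+\frac{I_m(u_2,u_4+\delta)}{u_3}+\frac{I_m(u_3,u_1+\delta)}{u_2}+\frac{I_m(u_4,u_2+\delta)}{u_1}+\frac{I_m(u_1,u_2)}{\delta+u_{12}}+\frac{I_m(u_3,u_4)}{\delta+u_{34}}+P_m,$$
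where $P_m$ is a polynomial.

The integral factorizes at $\delta=0$ and $\delta=-U$. The star–triangle relation evaluates it at $\delta=-u_{13}$ and, symmetrically, at $\delta=-u_{24}$:
$$W(0)=I_{13}I_{24},\qquad W(-u_{13})=I_{13}\,I(u_2-u_3,u_4-u_1),\qquad W(-U)=I_{12}I_{34}\Big(\frac{u_1}{u_{12}}-\frac{u_3}{u_{34}}\Big)^2.$$
Four values determine the regular part through third degree:
$$\begin{aligned}P_3={}&2\delta-U,\\ P_5={}&-u_{12}(u_{12}^2-u_1u_2)-u_{34}(u_{34}^2-u_3u_4)-5\delta^2U-3\delta^3\\&+\delta\Big[2\sum u_i^2-5(u_1u_2+u_3u_4)+2(u_1u_3+u_2u_4)-6(u_1u_4+u_2u_3)\Big].\end{aligned}$$

For $\mathcal N=-(k^2)^\delta$, the $\delta C$ terms of Eq. (10) are
$$X=\Big[I_{12}-2\Psi(u_1,\delta)\Big]\Big[I_{34}-2I(u_3,u_{12}+\delta)\Big],\qquad \Psi(u,\delta)=\frac{\delta^2I(u,\delta)}{(u+\delta)^2}.$$
To obtain $\omega_L$, take $\partial_\delta\big[X+2I_{12}I(u_3+\delta,u_{12})-W\big]$ at $\delta=0$ and symmetrize in the $u_i$. All poles cancel, leaving
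$$12\zeta_3+\zeta_5\Big(16\sum u_i^2+\frac{62}3\sum_{i<j}u_iu_j\Big).$$
This means $\omega_L=12\zeta_3\lambda^2+\zeta_5(64\lambda\lambda''+124\lambda'^2)$.

The remaining terms need the running at most to first order. From now on all indices are equal, $u_i=u=\lambda'/\lambda=-\bar\beta\lambda$. With $\theta\to(k^2)^\delta$, the integral for $\omega_\theta$ is
$$X+I(u,u)I(2u,u+\delta)-2\Psi(u,\delta)I(u,2u+\delta)+\tfrac12W(1+\delta-u).$$
The coefficient of $2\zeta_3$ in $W(1+\delta)$ is
$$\frac{4(u+\delta)^2}u-\frac{8u^2}{2u+\delta}+6\delta .$$
It is fixed by its soft and ultraviolet poles together with $W(1)=0$ and $W(1-4u)=I(u,u)^2$. The total is $6\zeta_3\delta-30\zeta_3u$, so $\omega_\theta=6\zeta_3\lambda^2\theta'-30\zeta_3\theta\lambda\lambda'$.

### B.2 Integration at fixed $k$

A homogeneous integrand of total index $U$ has the same integral at $q^2=1$ as it has at $k^2=1$ after multiplication by $(q^2)^{-U}$. At fixed $k$ the $\tilde l$ integral can be done first. Through $O(u)$, the operation $e^{u(x+y)}\int_{\tilde l}(\tilde l^2\tilde l'^2)^{u-1}(q^2)^{-4u}$ gives
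$$\begin{aligned}\tilde E&\to\frac1u+x+y+u\big[\tfrac12(x+y)^2-4xy\big],& \tilde B&\to-16u\,D(z),\\ 1&\to\frac2u-2(x+y)+u(3x^2+3y^2-2xy),& \tilde h&\to-4(x-y)+2u(x^2-y^2).\end{aligned}\tag{B.2}$$

The first line follows because $\ln q^2$ is the Green function of the Laplacian, while
$$\partial_z\partial_{\bar z}(xy)=\frac E{l^2l'^2},\qquad 4\,\partial_z\partial_{\bar z}D=\frac B{l^2l'^2}.$$
For the second line, a numerator $\tilde l^2$ gives a purely radial integral to this order. Its value is $3/(2u)-4y+6uy^2$ before the factor $e^{u(x+y)}$. One then uses $1=\tilde l^2+\tilde l'^2-\tilde E$.

### B.3 Moments of the triangle

The Fourier transform of $f_l/l^2$ is $-\ln(b^2+w^2)$ plus a constant. This gives
$$\langle\mathcal E\rangle=4K_0(w),\qquad \langle\mathcal Ey\rangle=-2K_0(w)\ln(w^2e^{2\gamma_E}/4).$$
By Eq. (3), $H/\bar\beta=-2\int\frac{dw}w(f_\kappa-f_k)\mathcal E+s\gamma_F/4$. For $m=\langle H\rangle/\bar\beta$ and $m_1=\langle Hy\rangle/\bar\beta$ we find
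$$\begin{aligned}m&=-2\,\mathrm{Li}_2(-s)+\frac{1+s}s\ln(1+s)-1,\\ m_1&=-2\,\mathrm{Li}_3(-s)-\frac{1+s}s\big[\mathrm{Li}_2(-s)+\ln(1+s)\big].\end{aligned}$$
With $d\mu=ds/[s(1+s)]$ on $(0,\infty)$,
$$\begin{gathered}\int d\mu\,m_1=6\zeta_4+1,\qquad \int d\mu\,m_1\ln(1+s)=11\zeta_5+2\zeta_2\zeta_3+2\zeta_3,\\ \int d\mu\,m^2=8\zeta_5+16\zeta_2\zeta_3+9\zeta_2-\tfrac12.\end{gathered}\tag{B.3}$$
The $\mathrm{Li}_3$ part of the first integral gives $\langle\nu x\rangle=6\zeta_4$.

For the other moments of $\nu$, expand
$$D(z)=\sum_jd_j\sin(j\arg z),\qquad d_j=\tau^j\Big(\frac1{j^2}-\frac{\ln\tau}j\Big),\qquad \tau=\min(|z|,1/|z|).$$
Let $Q=(l\times l')^2\Phi$. For an even function $g(x)$, angular integration gives
$$\langle Qg\rangle=S_1,\qquad \langle\nu g\rangle=4(S_1-S_2),\qquad \langle\nu hg\rangle=4(S_1-3S_2),$$
where
$$S_1=\int_0^1\frac{d\tau}\tau\,g\sum_jd_j\tau^j,\qquad S_2=\int_0^1\frac{d\tau}\tau\,g\sum_{j\ \rm even}d_j .$$
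For $g=1$ these are $\frac34\zeta_3$ and $\frac14\zeta_3$. For $g=x^2$ they are $\frac52\zeta_5$ and $\zeta_5$. For odd $g$ the same expansion gives $\langle Qg\rangle=0$ and $\langle\nu hg\rangle=-\langle\nu g\rangle$.

Permuting the three legs of $\Phi$ gives $\langle Qxy\rangle=\frac12\langle Qx^2\rangle$ and $\langle\nu hx^2\rangle=2\langle\nu xy\rangle-\langle\nu x^2\rangle$. Hence
$$\langle\nu\rangle=2\zeta_3,\qquad \langle\nu x^2\rangle=6\zeta_5,\qquad \langle\nu xy\rangle=2\zeta_5,\qquad \langle\nu hx^2\rangle=-2\zeta_5.\tag{B.4}$$

For $M$, set $\mathcal G(u,v)=\langle Me^{ux+vy}\rangle$. Permuting legs gives $\langle l^2(M-x)e^{ux+vy}\rangle=\mathcal G(-u-v,v)$, so $\mathcal G$ generates all the moments we need. The Fourier transform of $(l^2)^{v-1}f_l$ is hypergeometric. With $F_{a,c}={}_2F_1(a,c;1;\tau)$, integration in position space yields
$$\mathcal G(0,v)=\frac{2\pi^2v^2}{\sin^2\pi v}\int_0^1d\tau\,F_{v,-v}F_{v,1-v},\qquad \mathcal G(-v,v)=\frac{\pi^2}{\sin^2\pi v}\int_0^1d\tau\,F_{v,-v}^2-\frac1{v^2}.$$
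Since $\mathcal G$ is symmetric, these fix
$$\mathcal G=2+2(u+v)+4(u^2+v^2)+4\zeta_3uv+\dots\tag{B.5}$$

### B.4 The terms $\omega_N$, $\omega_H$ and $\omega_R$

In $\omega_N$ the three propagators $l,l',\kappa$ carry total index $3u$. The integral is
$$\Big\langle Ne^{u(x+y)}\Big[\frac2{3u}-4uxy-\frac2{3u}\big(2e^{-3uy}-1\big)\Big]\Big\rangle.$$
The first two terms come from integrating $\tilde H_0$. The last is $\delta C$ multiplied by $I(u,u)-2I(u,3u)$. Expanding in $u$, including the factor $(\kappa^2/k^2)^u$ inside $N$, gives
$$\omega_N=\bar\beta\lambda^3\Big\{4\!\int\! d\mu\,m_1+u\Big[4\!\int\! d\mu\,m_1\ln(1+s)-2\big\langle(n+\tfrac12M)y^2\big\rangle\Big]\Big\}.$$
The last moment equals $24\zeta_5+4$.

The term $\omega_H$ is already of order $\bar\beta^2$. It factorizes at fixed $k$:
$$\omega_H=\tfrac12\bar\beta^2\lambda^4\int d\mu\,m^2 .$$

For $R$, the terms in braces in Eq. (A.6) and the $B\tilde B$ term follow from Eqs. (B.2), (B.4) and (B.5). The additive terms factorize at fixed $q$. The term $R_0$ equals $(\partial_{u_1}+\partial_{u_4}-\partial_\delta)(\partial_{u_2}+\partial_{u_3}-\partial_\delta)W$ at $\delta=0$. The results through $O(u)$, with swapped terms included, are:

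| Term of $R$ | Integral |
|---|---|
| $R_0$ | $4\zeta_3/u-4\zeta_5u$ |
| $-\frac12xy\tilde E$ | $-4\zeta_3/u+60\zeta_5u$ |
| $k^2\nu-8(l\times l')^2\Phi$ | $-16\zeta_3/u-48\zeta_4-136\zeta_5u$ |
| $-\nu h\tilde h/k^2$ | $-96\zeta_4+16\zeta_5u$ |
| $-\nu B\tilde B$ | $-160\zeta_5u$ |
| $2q^2(\nu_t+\nu_t')$ | $16\zeta_3/u+96\zeta_4+64\zeta_5u$ |
| $k^2M/2$ | $4/u-8+(48-8\zeta_3)u$ |
| $Z\tilde h/(2k^2)$ | $-16+(32-32\zeta_3)u$ |
| $-l\cdot\tilde l\,M_t-l'\cdot\tilde l'M_t'$ | $-1/u^3-4/u+16-20\zeta_3+(40\zeta_3-64)u$ |
| $\frac12\sum p_i^2\ln(p_i^2/q^2)$ | $1/u^3+20\zeta_3$ |
| $-(1+\zeta_2)B\tilde B$ | $-48(1+\zeta_2)\zeta_3u$ |

All poles cancel in the sum, and
$$\omega_R=\tfrac12\bar\beta\lambda^3\big[-48\zeta_4-8+u\,(16-48\zeta_3-48\zeta_2\zeta_3-160\zeta_5)\big].$$
Setting $u=-\bar\beta\lambda$ completes the derivation of Eq. (12).
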